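\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{times,amssymb,hyperref,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}_\phi^2}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Decay of the Bergman kernel]{An elementary proof of the decay of the
Bergman kernel of a doubling Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the estimate of Marzo and
Ortega-Cerd\`a for the Bergman kernel of the entire functions in
$L^2(e^{-2\phi})$, when $\Delta\phi$ is a doubling measure. The weight is not
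regularized and no $\dbar$-equation is solved. The Cauchy--Pompeiu formula on
a disk of large mass takes the place of H\"ormander's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a subharmonic function $\phi$ on $\C$ and assume that $\mu=\Delta\phi$ is
a nonzero doubling measure. Writing $dm$ for area measure, we equip
$L^2(e^{-2\phi})$ with
\[
\la f,g\ra=\int_\C f\,\overline{g}\,e^{-2\phi}\,dm,\qquad
\|f\|_\phi^2=\la f,f\ra .
\]
The Fock space $\F$ is its subspace of entire functions, and $P$ is the
orthogonal projection onto $\F$. The Bergman kernel is
$K(z,\zeta)=\overline{K_z(\zeta)}$, where $K_z\in\F$ satisfies
$f(z)=\la f,K_z\ra$ for all $f\in\F$. The natural length scale at $z$ is the
radius $\rho(z)$ given by $\mu(D(z,\rho(z)))=1$, and $d_\phi$ is the distance
associated with the length element $|dz|/\rho(z)$.

Christ \cite{Chr91} showed that $K$ decays exponentially in $d_\phi$ provided
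that $\inf_z\mu(D(z,1))>0$. Versions in several variables are due to Delin
\cite{Del98}, Lindholm \cite{Lin01} and Dall'Ara \cite{Dal15}, among others.
Marzo and Ortega-Cerd\`a \cite[Theorem 1.1]{MO09} obtained the following
bound from the doubling condition alone. Our purpose is to prove it by
elementary means.

\begin{theorem}\label{main}
There are constants $C,\epsilon>0$, determined by the doubling constant of
$\mu$, such that
\begin{equation}\label{main_estimate}
|K(z,\zeta)|\le C\,\frac{e^{\phi(z)+\phi(\zeta)}}{\rho(z)\rho(\zeta)}
\exp\left(-\Bigl(\frac{|z-\zeta|}{\rho(z)}\Bigr)^{\epsilon}\right),
\qquad z,\zeta\in\C .
\end{equation}
\end{theorem}

A different choice of one function in the last step gives Christ's bound
without his extra hypothesis:
\begin{equation}\label{metric_estimate}
|K(z,\zeta)|\le C\,\frac{e^{\phi(z)+\phi(\zeta)}}{\rho(z)\rho(\zeta)}\,
e^{-\epsilon\, d_\phi(z,\zeta)} .
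\end{equation}
This form is also known. It is the case $n=1$ of a recent theorem of Liu, Wang
and Zeng \cite{LWZ26}.

All these works rest on the $L^2$ theory of $\dbar$, which uses the curvature
$\Delta\phi$ as a pointwise potential. Since $\mu$ may be singular, a second
tool is needed to pass from $\mu$ to $\rho^{-2}$. Christ uses an inequality of
Fefferman--Phong type, while \cite{MO09} and \cite{LWZ26} use the
regularization theorem of Marco, Massaneda and Ortega-Cerd\`a
\cite[Theorem 14]{MMO03}. The proof in \cite{MO09} then combines Kerzman's
argument \cite{Ker72} with theorems of H\"ormander and Berndtsson, applied to
a mollified auxiliary weight, and treats nearby points separately. The proof
in \cite{LWZ26} estimates the kernel of the regularized weight and returns to
$\phi$ by inverting a Toeplitz operator.

We replace both tools by one observation. Let $h$ be holomorphic in a disk $B$
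with $\Re h=\phi$ on $\partial B$. At the center, $\Re h$ exceeds $\phi$ by an
amount comparable to $\mu(B)$. So the Cauchy--Pompeiu formula for $ve^h$
bounds $|v|e^\phi$ at the center by $e^{-c\mu(B)}$ times its mean on
$\partial B$, plus a term containing $\dbar v$. When $\mu(B)$ is a large
constant, the first term can be absorbed. One integration by parts then shows
that $P$ is bounded for a slowly varying extra weight, and Theorem~\ref{main}
follows. We use only the Poisson--Jensen and Cauchy--Pompeiu formulas, Weyl's
lemma and the Cauchy--Schwarz inequality.

Several of the ideas are borrowed. The facts in Section~\ref{prelim} are
variants of lemmas in \cite{Chr91} and \cite{MMO03}, and are reproved here.
Absorbing a weight with small gradient is Agmon's method \cite{Agm82}, used
for Bergman kernels in \cite{Chr91,Dal15}. Weighted bounds for $P$ like
Proposition~\ref{projection} go back to Delin \cite{Del98} and to Berndtsson
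and Charpentier \cite{BC00}. Cauchy kernels twisted by holomorphic functions
appear in \cite{Ort02} and \cite[Theorem C]{MMO03}, where global multipliers
or peak functions have to be constructed first. For $\psi=0$,
Proposition~\ref{apriori} is the dual form of the case $p=2$ of the latter
theorem. What is new, to our knowledge, is its derivation from the local
inequality of Lemma~\ref{cauchy}.

\section{Preliminaries}\label{prelim}

Disks are open, and $\Delta=\partial_x^2+\partial_y^2$. The doubling constant
$C_\mu$ is the least number such that $\mu(D(a,2s))\le C_\mu\,\mu(D(a,s))$ for
all $a$ and $s$. Every disk then has finite positive mass. All constants
below, including those implicit in $\lesssim$ and $\sim$, depend only on
$C_\mu$.

\begin{lemma}\label{doubling}
There are $\gamma,\kappa>0$ such that, for $a\in\C$, $s>0$ and $t\ge1$,
\[
t^\gamma\lesssim\frac{\mu(D(a,ts))}{\mu(D(a,s))}\lesssim t^\kappa .
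\]
\end{lemma}

\begin{proof}
If $|b-a|=3s/2$, then $D(b,s/2)\subset D(a,2s)\setminus D(a,s)$ and
$D(a,s)\subset D(b,4s)$. Hence
\[
(1+C_\mu^{-3})\,\mu(D(a,s))\le\mu(D(a,2s))\le C_\mu\,\mu(D(a,s)).
\]
Now iterate.
\end{proof}

Recall the Poisson--Jensen formula \cite[Section 4.5]{Ran95}. If $B=D(a,s)$
and $H$ is the Poisson integral of $\phi|_{\partial B}$, then
\begin{equation}\label{jensen}
H(w)-\phi(w)=\frac1{2\pi}\int_B G_B(w,\xi)\,d\mu(\xi),\qquad w\in B.
\end{equation}
The Green function satisfies $0\le G_B(w,\xi)\le\log\frac{2s}{|w-\xi|}$ and
$G_B(a,\xi)=\log\frac{s}{|a-\xi|}$.

\begin{lemma}\label{local}
The function $\phi$ is continuous. There are $c_1,C_1>0$ such that each disk
$B=D(a,s)$ carries a holomorphic function $h$ for which $p=\Re h-\phi$ tends
to $0$ at $\partial B$ and satisfies
\[
0\le p\le C_1\mu(B)\quad\text{in }B,\qquad p(a)\ge c_1\mu(B).
\]
\end{lemma}

\begin{proof}
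Fubini's theorem and Lemma~\ref{doubling} give, for all $w$ and $s$,
\begin{equation}\label{log}
\int_{D(w,s)}\log\frac{s}{|w-\xi|}\,d\mu(\xi)
=\int_0^s\mu(D(w,t))\,\frac{dt}{t}\sim\mu(D(w,s)).
\end{equation}
By \eqref{jensen} and \eqref{log}, for $s\le1$ the mean of $\phi$ over
$D(w,s)$ differs from $\phi(w)$ by $O(s^\gamma\mu(D(w,1)))$. These means are
continuous in $w$, so $\phi$ is continuous.

Choose $h$ with $\Re h=H$. Then $p$ tends to $0$ at $\partial B$. By
\eqref{jensen} and \eqref{log}, we have $p(a)\sim\mu(B)$ and
$0\le p(w)\lesssim\mu(D(w,2s))\le\mu(D(a,4s))\lesssim\mu(B)$ for $w\in B$.
\end{proof}

We shall work with disks of large mass rather than mass one. Fix $M\ge1$,
depending only on $C_\mu$, such that $\exp(-c_1C_\mu^{-3}M)\le 1/100$.

\begin{definition}
For $a\in\C$, set $r(a)=\frac12\sup\{s:\mu(D(a,s))\le M\}$ and
$B_a=D(a,r(a))$.
\end{definition}

By Lemma~\ref{doubling}, $0<r(a)<\infty$.

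\begin{lemma}\label{radius}
Let $\delta=\gamma/\kappa$. For all $a,w\in\C$:
\begin{itemize}
\item[(a)] $C_\mu^{-3}M\le\mu(D(a,s))\le M$ if $r(a)/2\le s\le r(a)$, and
$r(a)\sim\rho(a)$.
\item[(b)] $|r(w)-r(a)|\le\frac12|w-a|$. In particular
$\frac12r(a)\le r(w)\le\frac32r(a)$ if $w\in B_a$.
\item[(c)] $r(w)\lesssim r(a)\bigl(1+|w-a|/r(a)\bigr)^{1-\delta}$.
\end{itemize}
\end{lemma}

\begin{proof}
The first part of (a) follows from $\mu(B_a)\le M<\mu(D(a,4r(a)))$, and the
second then follows from Lemma~\ref{doubling}. The inclusion
$D(w,s-|w-a|)\subset D(a,s)$ gives $2r(w)\ge2r(a)-|w-a|$, which proves (b) by
symmetry. For (c), put $L=r(a)+|w-a|$, so that $L\ge r(w)$ by (b). By (a) and
Lemma~\ref{doubling},
\[
\Bigl(\frac{L}{r(a)}\Bigr)^\gamma\lesssim\mu(D(a,L))\le\mu(D(w,2L))
\lesssim\Bigl(\frac{L}{r(w)}\Bigr)^\kappa .
\]
Thus $r(w)\lesssim L\,(L/r(a))^{-\delta}$, which is (c).
\end{proof}

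\section{Proof of Theorem~\ref{main}}

The starting point is the local inequality described in the introduction.

\begin{lemma}\label{cauchy}
If $v\in\mathcal{C}^1(\C)$ and $B=D(a,s)$, then
\[
|v(a)|e^{\phi(a)}\le
\frac{e^{-c_1\mu(B)}}{2\pi s}\int_{\partial B}|v|e^{\phi}\,|dw|
+e^{C_1\mu(B)}\int_B\frac{|\dbar v|\,e^{\phi}}{|w-a|}\,dm(w).
\]
\end{lemma}

\begin{proof}
Take $h$ and $p$ from Lemma~\ref{local}. For $t<s$, the Cauchy--Pompeiu
formula reads
\[
v(a)e^{h(a)}=\frac1{2\pi i}\int_{|w-a|=t}\frac{v\,e^h}{w-a}\,dw
-\frac1\pi\int_{D(a,t)}\frac{e^h\,\dbar v}{w-a}\,dm(w).
\]
Take absolute values, use $|e^h|=e^{\phi+p}$, let $t\to s$, and divide by
$e^{p(a)}\ge e^{c_1\mu(B)}$.
\end{proof}

Averaging this inequality gives a global one. We write $\|\cdot\|_2$ for the
norm of $L^2(dm)$.

\begin{proposition}\label{apriori}
There is a constant $C_0\ge1$ with the following property. If $\psi$ is a
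continuous real function such that $|\psi-\psi(a)|\le1$ on $B_a$ for every
$a$, then
\[
\Bigl\|\frac{v}{r}\,e^{\phi+\psi}\Bigr\|_2\le
C_0\,\bigl\|e^{\phi+\psi}\,\dbar v\bigr\|_2,
\qquad v\in\mathcal{C}_c^\infty(\C).
\]
\end{proposition}

\begin{proof}
Consider the operator
\[
TU(a)=\frac1{r(a)}\int_{B_a}\frac{U(w)}{|w-a|}\,dm(w)
=\frac1{r(a)}\int_0^{r(a)}\!\!\int_0^{2\pi}U(a+se^{i\theta})\,d\theta\,ds .
\]
The integral of its kernel in $w$ is $2\pi$. Its integral in $a$ is at most
$6\pi$, because $w\in B_a$ implies $|w-a|<2r(w)$ and $1/r(a)\le3/(2r(w))$, by
Lemma~\ref{radius}(b). The Cauchy--Schwarz inequality therefore gives
$\|TU\|_2\le\sqrt{12}\,\pi\|U\|_2\le11\|U\|_2$.

Average Lemma~\ref{cauchy} over $r(a)/2<s<r(a)$. By Lemma~\ref{radius}(a) and
the choice of $M$,
\[
|v(a)|e^{\phi(a)}\le\frac1{100\pi}\,T(|v|e^\phi)(a)
+e^{C_1M}r(a)\,T(|\dbar v|e^\phi)(a).
\]
Multiply by $e^{\psi(a)}/r(a)$, and note that $e^{\psi(a)}\le3e^{\psi(w)}$ and
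$1/r(a)\le3/(2r(w))$ for $w\in B_a$. With $U=|v|e^{\phi+\psi}/r$ and
$V=|\dbar v|e^{\phi+\psi}$, we get
\[
U\le\tfrac1{22}\,TU+3e^{C_1M}\,TV .
\]
Hence $\|U\|_2\le\frac12\|U\|_2+33e^{C_1M}\|V\|_2$. Since $U$ is continuous
with compact support, $\|U\|_2$ is finite, and we may take $C_0=66e^{C_1M}$.
\end{proof}

Call $\psi:\C\to\mathbb{R}$ \emph{admissible} if it is bounded, locally
Lipschitz, and
\[
|\nabla\psi|\le\frac1{3C_0\,r}\quad\text{almost everywhere}.
\]
As $r\ge r(a)/2$ on $B_a$, an admissible $\psi$ satisfies the hypothesis of
Proposition~\ref{apriori}.

\begin{proposition}\label{projection}
If $\psi$ is admissible, then $\|e^\psi Pg\|_\phi\le2\|e^\psi g\|_\phi$ for
all $g\in L^2(e^{-2\phi})$.
\end{proposition}

\begin{proof}
For $v\in\mathcal{C}_c^\infty(\C)$ put $u_v=e^{2\phi}\,\overline{\dbar v}$, so
that $\la F,u_v\ra=\int F\,\dbar v\,dm$. By Weyl's lemma, a function
$F\in L^2(e^{-2\phi})$ is orthogonal to every $u_v$ exactly when it is entire.
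The functions $u_v$ thus form a dense subspace of $(\F)^\perp$.

Let $f=Pg$. We integrate by parts, using $\dbar f=0$ and
$2|\dbar\psi|=|\nabla\psi|$, and then apply Proposition~\ref{apriori}:
\begin{align*}
|\la e^\psi f,e^\psi u_v\ra|
&=\Bigl|\int_\C e^{2\psi}f\,\dbar v\,dm\Bigr|
\le\int_\C e^{2\psi}|f|\,|v|\,|\nabla\psi|\,dm\\
&\le\frac1{3C_0}\|e^\psi f\|_\phi\Bigl\|\frac vr\,e^{\phi+\psi}\Bigr\|_2
\le\frac13\|e^\psi f\|_\phi\|e^\psi u_v\|_\phi .
\end{align*}
Since $\psi$ is bounded, the resulting inequality extends from the $u_v$ to
all of $(\F)^\perp$, and in particular to $g-f$. Therefore
\begin{align*}
\|e^\psi f\|_\phi^2&=\la e^\psi f,e^\psi g\ra-\la e^\psi f,e^\psi(g-f)\ra\\
&\le\|e^\psi f\|_\phi\Bigl(\tfrac43\|e^\psi g\|_\phi
+\tfrac13\|e^\psi f\|_\phi\Bigr),
\end{align*}
which gives $\|e^\psi f\|_\phi\le2\|e^\psi g\|_\phi$.
\end{proof}

\subsection{Pointwise estimates}

Given $z\in\C$, take $h$ and $p$ from Lemma~\ref{local} for the disk $B_z$.
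Define
\[
g_z=\frac{e^{2\phi}\;\overline{e^{h(z)-h}}}{\pi r(z)^2}\quad\text{on }B_z,
\qquad g_z=0\quad\text{elsewhere}.
\]
For entire $f$, the mean value property of $fe^{-h}$ says that
$\la f,g_z\ra=f(z)$. Hence $K_z=Pg_z$. On $B_z$ we have
\[
|g_z|e^{-\phi}=\frac{e^{\phi(z)+p(z)-p}}{\pi r(z)^2}
\lesssim\frac{e^{\phi(z)}}{r(z)^2},
\]
so $\|e^{\pm\psi}g_z\|_\phi\lesssim e^{\phi(z)\pm\psi(z)}/\rho(z)$ for every
admissible $\psi$. Proposition~\ref{projection} now yields
\begin{equation}\label{general}
|K(z,\zeta)|=|\la Pg_z,g_\zeta\ra|
\le2\|e^{\psi}g_z\|_\phi\|e^{-\psi}g_\zeta\|_\phi
\lesssim\frac{e^{\phi(z)+\phi(\zeta)}}{\rho(z)\rho(\zeta)}\,
e^{\psi(z)-\psi(\zeta)} .
\end{equation}

It remains to choose $\psi$. Fix $z$ and $\zeta$, and let
\[
\tau(w)=1+\frac{|w-z|}{r(z)},\qquad
\psi(w)=\lambda\min\{\tau(w),\tau(\zeta)\}^{\delta}.
\]
By Lemma~\ref{radius}(c), almost everywhere
\[
|\nabla\psi(w)|\le\frac{\lambda\delta\,\tau(w)^{\delta-1}}{r(z)}
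\lesssim\frac{\lambda}{r(w)} .
\]
So $\psi$ is admissible for some $\lambda>0$ depending only on $C_\mu$. Put
$x=|z-\zeta|/\rho(z)$. Then $\psi(z)=\lambda$ and, since $r\sim\rho$, there is
a constant $c>0$ such that
\[
\psi(\zeta)\ge c\,x^\delta\ge x^{\delta/2}-\frac1{4c}.
\]
Substituting in \eqref{general} gives \eqref{main_estimate} with
$\epsilon=\delta/2$. This proves Theorem~\ref{main}. \qed

\begin{remark}
To obtain \eqref{metric_estimate}, take instead
$\psi(w)=\epsilon\min\{d_\phi(z,w),d_\phi(z,\zeta)\}$. By
Lemma~\ref{radius}(a) and (b), $d_\phi(w,w')\lesssim|w-w'|/r(w)$ for
$w'\in B_w$. Hence $\psi$ is admissible for some $\epsilon>0$ depending only
on $C_\mu$, and \eqref{general} becomes \eqref{metric_estimate}.
\end{remark}

\end{document}
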